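# A Short Proof That Non-Systematic IRA Codes Achieve the Erasure Capacity with Bounded Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract**

Pfister, Sason and Urbanke showed that bit-regular and check-regular ensembles of non-systematic irregular repeat-accumulate codes achieve the capacity of the binary erasure channel with *bounded complexity* per information bit. The hard step is to show that an explicit function has a non-negative power series, and the existing treatments of the check-regular case require a verification which depends on the erasure probability. We give a short real-variable proof which covers all erasure probabilities at once. The derivative of the degree distribution is an average of rescaled copies of the function $1/(\sqrt t+t^2)$, and two elementary inequalities show that this function is the Laplace transform of a non-negative function. We also give a short proof for the bit-regular ensembles, valid for every repetition degree. Both results are obtained in the full range which their authors conjectured.

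## 1 Introduction

The binary erasure channel (BEC) is the basic test case for the tradeoff between performance and complexity of codes on graphs. Luby et al. [5] and Shokrollahi [12] constructed low-density parity-check codes which approach its capacity under message-passing iterative (MPI) decoding, and Jin, Khandekar and McEliece [4] did so with systematic irregular repeat-accumulate (IRA) codes. In these constructions, the number of edges per information bit diverges as the gap to capacity vanishes. Sason and Urbanke [11] proved that this is unavoidable for Tanner graphs without state nodes.

In [8, 9], Pfister, Sason and Urbanke removed this obstacle by puncturing all the information bits of an IRA code. Their main result gives two capacity-achieving families of bounded complexity. The check-regular family was established for erasure probabilities $p\le 0.95$, and the bit-regular family for repetition degree $3$ and $p\le\frac1{13}$. Wider ranges were conjectured for both. In each family, one degree distribution (d.d.) is fixed and the other is solved for. Nearly all the work lies in showing that the solution has non-negative coefficients. For the check-regular family, [9, Appendix C] combines an estimate for large degrees with a verification of the remaining coefficients, whose number grows as $p\to1$.

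In [7, Appendix C.3.1], Pfister and Sason gave a shorter treatment of the check-regular family, which is the simplest one known to us. It uses Pólya's criterion to replace non-negativity by a convexity property of the d.d. on the unit circle. This property has to be verified for the given $p$, and they report that the method appears to work for every $p\in[0,1)$.

In this paper, we remove the dependence on $p$ altogether. The check-regular construction leads to a bit d.d. which satisfies

$$\lambda'(x)=\frac1{2(1-p)}\;\mathbb E\left[\frac{1}{\sqrt{1-x}+\frac{pW}{(1-p)^3}\,(1-x)^2}\right]$$

for a positive random variable $W$. Here $p$ only affects a scale factor, so everything reduces to one fact about the fixed function $1/(\sqrt t+t^2)$. No contour integral, asymptotic expansion or machine computation is needed. For the bit-regular family, a single monotonicity argument reduces all the coefficient conditions to two.

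The ensembles, their truncations and the accompanying rate estimates are due to [9], and we include the short arguments for completeness. The representation of binomial coefficients as moments of products of beta variables is due to Młotkowski and Penson [6]. The splitting of a Mittag-Leffler function into monotone and oscillating parts is classical [2] (see also [1, Theorem 4]). All the cases that we need are proved below. The lower bounds for randomly punctured codes in [8, Theorems 3 and 4] are independent of the achievability result and are not considered here.

Section 2 recalls IRA ensembles and their density evolution. The results are stated in Section 3 and proved in Section 4, and Section 5 concludes the paper.

## 2 IRA Codes

A non-systematic IRA code repeats its information bits, permutes the copies uniformly at random, adds them in groups, and accumulates the sums. Only the accumulator outputs, called code bits, are transmitted. The Tanner graph has one parity-check node per code bit. Each parity-check node is joined to two consecutive code bits and to the information bits in its group.

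Among the edges between information bits and checks, let $\lambda_n$ and $\rho_n$ be the fractions attached to bits and to checks of degree $n$, respectively. Edges to code bits are not counted in these degrees. Put

$$\lambda(x)=\sum_n\lambda_nx^{n-1},\qquad \rho(x)=\sum_n\rho_nx^{n-1},\qquad R(x)=\sum_nR_nx^n=\frac{\int_0^x\rho}{\int_0^1\rho}.$$

Counting edges gives the design rate

$$R^{\rm IRA}=\frac{\int_0^1\lambda}{\int_0^1\rho}.\tag{1}$$

Some information bits may be declared *pilot bits*, which are set to zero and are known to the decoder. Their terms are then deleted from $\lambda$, without renormalization, in (1) and in what follows.

We use the standard density evolution theorem [10], in its form for IRA codes [4]. Suppose that the degrees of the checks and of the non-pilot bits are bounded. For any fixed number of MPI iterations, as the block length grows, the fractions of erased messages concentrate around the values obtained by iterating

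$$\begin{aligned}x_1&=1-(1-x_2)R(1-x_0), & x_2&=px_1,\\ x_3&=1-(1-x_2)^2\rho(1-x_0), & x_0&=\lambda(x_3)\end{aligned}\tag{2}$$

from the all-ones state. Here $x_0$ and $x_3$ refer to messages from and to information bits, and $x_2$ and $x_1$ to messages from and to code bits.

The maps in (2) are monotone, so the iterates decrease to a fixed point. Eliminating $x_1$ and $x_2$ there gives $x_3=1-\tilde\rho(1-x_0)$, where

$$\tilde\rho(x)=\left(\frac{1-p}{1-pR(x)}\right)^2\rho(x).\tag{3}$$

Consequently, the condition

$$\lambda\big(1-\tilde\rho(1-x)\big)<x\qquad\text{for all }x\in(0,1]\tag{4}$$

forces $x_0=x_3=0$, and the bit erasure probability vanishes.

## 3 Main Results

The following conventions are those of [8].

**Definition 1.** An ensemble *achieves a fraction $1-\varepsilon$ of capacity* if its rate is at least $(1-\varepsilon)(1-p)$ and its bit erasure probability under MPI decoding vanishes as the block length, and then the number of iterations, tend to infinity.

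**Definition 2.** The *encoding and decoding complexities* $\chi_E$ and $\chi_D$ on the BEC both equal the number of edges of the Tanner graph per information bit. (The encoder and the decoder need to use each edge only once.)

**Theorem 1 (Bit-Regular Ensembles).** Let $q\ge3$ be an integer, let $\lambda(x)=x^{q-1}$, and let

$$\rho(x)=\frac{1-(1-x)^{\frac1{q-1}}}{\Big[1-p\Big(1-qx+(q-1)\big[1-(1-x)^{\frac q{q-1}}\big]\Big)\Big]^2}.\tag{5}$$

For $p\in[0,1)$, all the coefficients $\rho_n$ are non-negative if and only if $p\le p_q$, where

$$p_q=\begin{cases}\dfrac{2q^2-7q+6}{8q^2-13q+6},&3\le q\le8,\\[10pt] \dfrac{6q^2-17q+12}{26q^2-37q+12},&q\ge9.\end{cases}\tag{6}$$

Suppose that $p\le p_q$ and $\varepsilon\in(0,1)$. Let $M$ be the least positive integer with $\sum_{n>M}\rho_n<\frac{\varepsilon}{q(1-p)}$, and put

$$\rho_\varepsilon(x)=\Big(1-\sum_{n=2}^M\rho_n\Big)+\sum_{n=2}^M\rho_nx^{n-1}.$$

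Then $(\lambda,\rho_\varepsilon)$ is a valid d.d. pair which achieves a fraction $1-\varepsilon$ of capacity, and

$$\chi_E=\chi_D<q+\frac2{(1-p)(1-\varepsilon)}.$$

The complexity tends to $q+\frac2{1-p}$ as $\varepsilon\to0$.

**Theorem 2 (Check-Regular Ensembles).** Let $p\in[0,1)$, let $\rho(x)=x^2$, and let[^1]

$$\lambda(x)=1+\frac{2p(1-x)^2\,\sin\!\Big(\frac13\arcsin\sqrt{-\frac{27p(1-x)^{3/2}}{4(1-p)^3}}\Big)}{\sqrt3\,(1-p)^4\Big(-\frac{p(1-x)^{3/2}}{(1-p)^3}\Big)^{3/2}}.\tag{7}$$

Then $\lambda_1=0$, $\lambda_n>0$ for every $n\ge2$, and $\sum_n\lambda_n=1$.

For $\varepsilon\in(0,1)$, let $M$ be the least positive integer with $\sum_{n>M}\frac{\lambda_n}n<\frac{(1-p)\varepsilon}3$. Turn the information bits of degree greater than $M$ into pilot bits, so that $\lambda$ is replaced by $\lambda_\varepsilon(x)=\sum_{n\le M}\lambda_nx^{n-1}$. Then $(\lambda_\varepsilon,\rho)$ achieves a fraction $1-\varepsilon$ of capacity, and

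$$\chi_E=\chi_D<\frac5{(1-p)(1-\varepsilon)}.$$

The complexity tends to $\frac5{1-p}$ as $\varepsilon\to0$.

[^1]: Principal branches are used. At $p=0$ and at $x=1$, the formula is interpreted by continuity.

**Remark 1.** Since $p_3=\frac1{13}$, the case $q=3$ of Theorem 1 contains [8, Theorem 1], and the cases $q\ge4$ prove [8, Conjecture 1]. Theorem 2 contains [8, Theorem 2] for $p\le0.95$, and proves [8, Conjecture 2] for $p>0.95$.

## 4 Proof of the Main Theorems

Each proof has three steps. We check that the untruncated pair satisfies (4) with equality, we prove non-negativity, and we truncate. The two proofs are independent. We write $(c)_n=c(c+1)\cdots(c+n-1)$, so that the coefficient of $x^n$ in $(1-x)^c$ is $(-c)_n/n!$.

### 4.1 Proof of Theorem 1

#### 4.1.1 The D.D. Pair

Put $a=\frac1{q-1}\in(0,\frac12]$ and $b=1+a$, and define

$$Q(x)=qx-(q-1)\big[1-(1-x)^b\big]=\frac{a-b(1-x)+(1-x)^b}{a}.\tag{8}$$

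Then $Q(0)=0$, $Q(1)=1$ and $Q'(x)=q[1-(1-x)^a]$. The denominator in (5) is $(1-p+pQ)^2$, so $q(1-p)\rho$ is the derivative of $Q/(1-p+pQ)$. It follows that

$$R=\frac{Q}{1-p+pQ},\qquad \int_0^1\rho=\frac1{q(1-p)}.\tag{9}$$

Substituting in (3) gives $\tilde\rho(x)=1-(1-x)^a$. Hence

$$\lambda\big(1-\tilde\rho(1-x)\big)=x,\qquad x\in[0,1].\tag{10}$$

#### 4.1.2 Non-Negativity

By (8), $Q=\sum_{n\ge2}Q_nx^n$ with $Q_n=\frac{(-b)_n}{a\,n!}>0$. Let $r_n$ be the coefficient of $x^n$ in $Q^2$, divided by $Q_n$. Then $r_2=r_3=0$, and

$$r_4=\frac{Q_2^2}{Q_4}=\frac{6q(q-1)}{(q-2)(2q-3)},\qquad r_5=\frac{2Q_2Q_3}{Q_5}=\frac{20q(q-1)}{(2q-3)(3q-4)}.$$

We have $r_4\ge r_5$ exactly when $q\le8$. Thus (6) says that $p_q=1/(1+\max(r_4,r_5))$. These two thresholds come from the analysis in [9, Appendix A], and we make no claim to the idea of comparing $Q$ with $Q^2$. The next lemma shows that no further threshold arises.

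**Lemma 1.** The sequence $r_5,r_6,r_7,\dots$ is non-increasing.

*Proof.* By (8), $a^2Q^2$ differs by a quadratic polynomial from

$$2a(1-x)^b-2b(1-x)^{b+1}+(1-x)^{2b}.$$

Therefore, for $n\ge5$,

$$a\,r_n=2a+\frac{2b(b+1)}{n-1-b}+\frac{(-2b)_n}{(-b)_n}.$$

With $S_n=-(n-1-b)\frac{(-2b)_n}{(-b)_n}$, this gives

$$a(r_n-r_{n+1})=\frac{b\,[\,2(b+1)-S_n\,]}{(n-1-b)(n-b)},\qquad S_{n+1}=\frac{n-2b}{n-1-b}\,S_n.$$

The last ratio lies in $(0,1)$, and $S_5=\frac{8(1-4a^2)}{2-a}\ge0$. Hence, for $n\ge5$,

$$S_n\le S_5\le\frac{2(4-a^2)}{2-a}=2(b+1),$$

so $r_n\ge r_{n+1}$. $\square$

Let $\kappa=\frac p{1-p}$ and suppose that $p\le p_q$. Then $\kappa\max(r_4,r_5)\le1$, so $Q-\kappa Q^2$ has non-negative coefficients by Lemma 1. Moreover, $\kappa<1$ because $r_4>3$. By (9), on $[0,1]$ we have

$$(1-p)R=\frac Q{1+\kappa Q}=(Q-\kappa Q^2)\sum_{j\ge0}(\kappa Q)^{2j}.$$

Thus $R$ and $\rho$ have non-negative power series which converge on $[0,1)$. Letting $x\uparrow1$ gives $\sum_n\rho_n=\rho(1)=1$.

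Conversely, $(1-p)R=Q-\kappa Q^2+O(x^6)$ near zero. If $p>p_q$, then $R_4$ or $R_5$ is negative, and so is $\rho_4$ or $\rho_5$.

#### 4.1.3 Truncation

Let $\delta=\sum_{n>M}\rho_n$. Since $\tilde\rho$ is not a rational function, $\rho$ is not a polynomial, so $\delta>0$. As $\rho_1=0$,

$$\rho_\varepsilon(x)-\rho(x)=\sum_{n>M}\rho_n(1-x^{n-1})\in(0,\delta],\qquad x\in[0,1).\tag{11}$$

In particular $\int_0^1\rho_\varepsilon>\int_0^1\rho$, so the node-perspective d.d. $R_\varepsilon$ satisfies $R_{\varepsilon,n}\le R_n$ for all $n\ge2$. The coefficients of $R_\varepsilon$ and of $R$ each sum to one, and therefore

$$R_\varepsilon(x)-R(x)=\sum_{n\ge2}(R_n-R_{\varepsilon,n})(x-x^n)\ge0,\qquad x\in[0,1].$$

By (3), $\tilde\rho<\tilde\rho_\varepsilon\le1$ on $[0,1)$. Together with (10), this proves (4) for $(\lambda,\rho_\varepsilon)$.

By (1), (9) and (11), the rate satisfies

$$1-p\ge R^{\rm IRA}\ge\frac{1/q}{\frac1{q(1-p)}+\delta}>\frac{1-p}{1+\varepsilon}>(1-p)(1-\varepsilon).$$

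The graph has $q+2/R^{\rm IRA}$ edges per information bit, which gives the complexity bound and its limit. $\blacksquare$

### 4.2 Proof of Theorem 2

#### 4.2.1 The D.D. Pair

For $z\ge0$, let $u(z)$ be the unique real root of

$$u=z(1-pu^3).\tag{12}$$

The derivative of $u+pzu^3$ with respect to $u$ is positive, so $u(z)$ is real-analytic on $[0,\infty)$. The function (7) is

$$\lambda(x)=1-u(z),\qquad z=\frac{\sqrt{1-x}}{1-p}.\tag{13}$$

Indeed, for $p,z>0$, formula (7) reads

$$1-\lambda(x)=\frac{2\sinh\theta}{\sqrt{3pz}},\qquad\text{where }\ \sinh3\theta=\tfrac{3z}2\sqrt{3pz},$$

and the identity $\sinh3\theta=3\sinh\theta+4\sinh^3\theta$ becomes (12). The remaining cases follow by continuity.

As $u$ increases from $0$ to $1$, $z=u/(1-pu^3)$ increases from $0$ to $\frac1{1-p}$. Thus $\lambda$ is an increasing bijection of $[0,1]$. Since $R(x)=x^3$, equations (3), (12) and (13) give

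$$\tilde\rho\big(1-\lambda(x)\big)=\left(\frac{(1-p)u}{1-pu^3}\right)^2=1-x.$$

Equivalently,

$$\lambda^{-1}(x)=1-\tilde\rho(1-x),\qquad x\in[0,1].\tag{14}$$

The areas under $\lambda$ and $\lambda^{-1}$ add up to one, so

$$\int_0^1\lambda=\int_0^1\frac{(1-p)^2x^2}{(1-px^3)^2}\,dx=\frac{1-p}3.\tag{15}$$

#### 4.2.2 Non-Negativity

The first lemma writes $u'$ as an average of simple fractions.

**Lemma 2.** There is a random variable $W$ with values in $(0,\frac{27}4)$ such that

$$u'(z)=\mathbb E\left[\frac1{1+pWz^3}\right],\qquad z\ge0.$$

*Proof.* Lagrange inversion applied to (12) shows that the coefficient of $z^n$ in $u'(z)$ equals the coefficient of $u^n$ in $(1-pu^3)^{n+1}$. Thus, for small $z$,

$$u'(z)=\sum_{k\ge0}\binom{3k+1}k(-pz^3)^k.$$

Grouping the factors of $(3k+1)!$ in threes and those of $(2k+1)!$ in twos gives

$$\binom{3k+1}k=\Big(\frac{27}4\Big)^k\,\frac{(2/3)_k}{(1)_k}\cdot\frac{(4/3)_k}{(3/2)_k}.$$

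A $\mathrm{Beta}(\alpha,\beta)$ variable has $k$-th moment $(\alpha)_k/(\alpha+\beta)_k$. Hence $\binom{3k+1}k=\mathbb E[W^k]$ for $W=\frac{27}4B_1B_2$, where $B_1\sim\mathrm{Beta}(\frac23,\frac13)$ and $B_2\sim\mathrm{Beta}(\frac43,\frac16)$ are independent.

Summing the geometric series proves the claim for small $z$. Both sides are real-analytic on $[0,\infty)$, so they agree everywhere. $\square$

The second lemma contains all the positivity that is needed, and it has no parameter.

**Lemma 3.** There is a continuous function $y\ge0$, not identically zero, such that

$$\frac1{\sqrt t+t^2}=\int_0^\infty e^{-ts}y(s)\,ds,\qquad t>0.$$

*Proof.* Let $\mu(dv)=\frac{dv}{\pi\sqrt v\,(1+v^3)}$ on $(0,\infty)$. Euler's integral $\int_0^\infty\frac{v^{c-1}}{1+v^3}\,dv=\frac\pi{3\sin(\pi c/3)}$, valid for $0<c<3$, gives

$$\int d\mu=\tfrac23,\qquad\int v\,d\mu=\tfrac13,\qquad\int v^2\,d\mu=\tfrac23.\tag{16}$$

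Define

$$y(s)=I(s)+\tfrac43\,e^{-s/2}\sin\Big(\tfrac{\sqrt3}2s-\tfrac\pi6\Big),\qquad I(s)=\int e^{-vs}\,\mu(dv).\tag{17}$$

*The transform.* The Laplace transform of $y$ is

$$\hat y(t)=\int\frac{\mu(dv)}{t+v}+\frac23\cdot\frac{1-t}{1+t+t^2}.$$

Integrate the identity

$$\frac{1-t^3}{(t+v)(1+v^3)}=\frac1{t+v}-\frac{v^2-tv+t^2}{1+v^3}$$

against $\frac{dv}{\pi\sqrt v}$. Using (16) and $\int_0^\infty\frac{dv}{\pi\sqrt v(t+v)}=\frac1{\sqrt t}$, we obtain

$$(1-t^3)\,\hat y(t)=\frac1{\sqrt t}-\frac{2-t+2t^2}3+\frac{2(1-t)^2}3=\frac1{\sqrt t}-t=\frac{1-t^3}{\sqrt t+t^2}.$$

This proves the formula for $t\ne1$, and continuity covers $t=1$.

*The sign for $0\le s\le4$.* The argument of the sine in (17) lies in $[-\frac\pi6,\frac{7\pi}6]$, so the sine is at least $-\frac12$. By (16), $\mu$ has mass $\frac23$ and its normalization has mean $\frac12$. Jensen's inequality gives $I(s)\ge\frac23e^{-s/2}$, and hence $y(s)\ge0$.

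*The sign for $s\ge4$.* Since $1+v^3\le e^{2v}$ for $v\ge0$, we have $I(s)\ge1/\sqrt{\pi(s+2)}$. Therefore

$$e^{s/2}I(s)\ge\frac{e^{s/2}}{\sqrt{\pi(s+2)}}\ge\frac{e^2}{\sqrt{6\pi}}>\frac75>\frac43,$$

and $y(s)>0$. $\square$

We now combine the two lemmas. For $p=0$, we have $\lambda(x)=1-\sqrt{1-x}$, whose non-constant coefficients are positive. For $p>0$, put $\gamma=\big(pW/(1-p)^3\big)^{2/3}>0$. Differentiate (13), apply Lemma 2, and then apply Lemma 3 with $t=\gamma(1-x)$. For $0\le x<1$, this gives

$$2(1-p)\,\lambda'(x)=\mathbb E\left[\frac1{\sqrt{1-x}+\gamma^{3/2}(1-x)^2}\right]=\mathbb E\left[\sqrt\gamma\int_0^\infty e^{\gamma sx}\,e^{-\gamma s}\,y(s)\,ds\right].$$

Expand $e^{\gamma sx}$ in powers of $x$. Every term is non-negative, so Tonelli's theorem shows that $\lambda'$ is the sum of a power series on $[0,1)$, and that

$$\lambda_{n+2}=\frac1{2(1-p)\,(n+1)!}\;\mathbb E\left[\gamma^{\,n+1/2}\int_0^\infty s^ne^{-\gamma s}y(s)\,ds\right]>0,\qquad n\ge0.\tag{18}$$

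Finally, $\lambda_1=\lambda(0)=0$, and letting $x\uparrow1$ gives $\sum_n\lambda_n=\lambda(1)=1$.

**Remark 2.** In Mittag-Leffler notation, $y(s)=sE_{3/2,2}(-s^{3/2})$. The absence of real zeros for this function is known from studies of the zeros of $E_{\alpha,\beta}$ (see, e.g., the numerical study [3]), and we do not claim the statement of Lemma 3 as new. It says that $t^{-\alpha}/(1+t^\beta)$ is completely monotone for $(\alpha,\beta)=(\frac12,\frac32)$. The sufficient condition $\alpha\ge\beta/2$ of [1, Theorem 3] does not cover this case.

#### 4.2.3 Truncation

Since $\lambda_n>0$ for all $n\ge2$, we have $\lambda_\varepsilon<\lambda$ on $(0,1]$. By (14), for $x\in(0,1]$,

$$\lambda_\varepsilon\big(1-\tilde\rho(1-x)\big)=\lambda_\varepsilon\big(\lambda^{-1}(x)\big)<x,$$

which is (4). By (15), $\sum_n\lambda_n/n=\frac{1-p}3$, so (1) gives

$$R^{\rm IRA}=1-p-3\sum_{n>M}\frac{\lambda_n}n>(1-p)(1-\varepsilon).$$

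Each check has at most five edges, and there are $1/R^{\rm IRA}$ checks per information bit. This proves the complexity bound.

As $\varepsilon\to0$, we have $M\to\infty$. The rate then tends to $1-p$ and the fraction of edges attached to pilot bits tends to zero, so the complexity tends to $\frac5{1-p}$. $\blacksquare$

## 5 Conclusions

We have given elementary proofs that the two non-systematic IRA families of [8, 9] achieve the capacity of the BEC with bounded complexity. For the check-regular family, the erasure probability enters only through a change of scale, and the non-negativity of all the coefficients reduces to that of the single function (17). The resulting formula (18) shows each coefficient to be positive for every $p\in(0,1)$. It also removes the need for coefficient asymptotics, since a non-negative series which represents a function continuous on $[0,1]$ necessarily converges at $x=1$.

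For the bit-regular family, only the checks of degrees four and five can restrict the erasure probability. This gives the exact range $p\le p_q$ for every repetition degree $q\ge3$.
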